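\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Barriers, minimal cones and the Allen--Cahn equation]{Barriers, minimal cones and stable solutions of the Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Pacard and Wei on the equation $\Delta u+u-u^3=0$. In every even dimension $2m\geq 8$, one explicit family of barriers produces a stable solution, in fact a global minimizer, whose level sets are not hyperplanes. For every nonflat minimizing cone with smooth link, the maximum principle and Schauder's fixed point theorem produce solutions whose zero sets are asymptotic to the cone.
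\end{abstract}

\maketitle

\section{Introduction and statement of the results}

We are concerned with bounded entire solutions of the Allen--Cahn equation
\begin{equation}\label{ac}
\cS(u):=\Delta u+u-u^3=0\qquad\text{in }\R^{n+1},
\end{equation}
that is, with critical points of the energy
\[
E(u;\Omega):=\int_\Omega\Big(\frac12|\nabla u|^2+\frac14(1-u^2)^2\Big)\,dx .
\]
The basic examples are the planar solutions $g(x\cdot e+c)$, where $|e|=1$ and
\[
g(t):=\tanh(t/\sqrt2).
\]
De Giorgi conjectured that, up to dimension $8$, these are the only bounded solutions which are strictly monotone in one direction. This was proved by Ghoussoub and Gui \cite{GG} in dimension $2$, by Ambrosio and Cabr\'e \cite{AC} in dimension $3$, and by Savin \cite{Sav} up to dimension $8$ for solutions with limits $\pm1$. Del Pino, Kowalczyk and Wei \cite{dPKW} found a counterexample in dimension $9$. The same question can be asked for the following two classes of solutions.

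\begin{definition}
A solution $u$ of \eqref{ac} is \emph{stable} if
\[
\int_{\R^{n+1}}\big(|\nabla\psi|^2+(3u^2-1)\psi^2\big)\,dx\geq0
\]
for all $\psi\in C_c^\infty(\R^{n+1})$. It is a \emph{global minimizer} if $E(u+\psi;B)\geq E(u;B)$ for all balls $B$ and all $\psi\in C_c^\infty(B)$.
\end{definition}

Global minimizers are stable. According to the recent preprints \cite{CFFFS} (dimension $3$) and \cite{OAI} (dimension at most $7$), nonconstant bounded stable solutions are planar in low dimensions. Pacard and Wei \cite{PW} showed that this is false in dimension $8$. Their examples are modelled on Simons' cone
\[
C_m:=\{(x',x'')\in\R^m\times\R^m:\ |x'|=|x''|\}.
\]
We write $r:=|x|$. We say that a set is \emph{asymptotic} to a cone if, outside a compact set, it is the normal graph over the end of the cone of a smooth function which is $O(r^{-b})$ for some $b>0$. Our first aim is a short proof of the following result.

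\begin{theorem}\label{main1}
Let $n+1=2m\geq8$. Then \eqref{ac} has a bounded stable solution none of whose level sets is a hyperplane. This solution is a global minimizer, and its zero set is asymptotic to $C_m$.
\end{theorem}

Apart from minimality, this is \cite[Theorem 1.1]{PW}. It is proved there by an infinite dimensional Lyapunov--Schmidt reduction, and stability is obtained by differentiating the construction with respect to a parameter. Minimizers were found by Liu, Wang and Wei \cite{LWW1}, who use the solutions of \cite{PW} as barriers. A second route goes through the saddle solution of Cabr\'e and Terra \cite{CT}. Its stability is due to Cabr\'e \cite{Cab} when $2m\geq14$, while the dimensions $8$, $10$ and $12$ are treated in \cite{LWW2} by a long series of pointwise estimates. Lee and Sarnataro \cite{LS} have recently shown that the saddle solution is a global minimizer for $2m\geq 8$. Their proof relies on \cite{LWW1}, and hence on \cite{PW}.

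Our observation is that neither a minimal hypersurface nor an exact solution is needed to build barriers. When $m\geq4$, the hypersurface
\[
(|x''|^2-|x'|^2)\,r^{3/2}=1
\]
has mean curvature of one sign and of size $r^{-9/2}$. Around it we write down an approximate solution whose other errors are $O(r^{-5})$. Since $9/2<5$, this gives a supersolution, and exchanging $x'$ and $x''$ gives a subsolution. It only remains to minimize the energy on large balls. No linearized partial differential equation has to be solved.

Our second aim is the general existence result \cite[Theorem 1.2]{PW}. Let $C$ be the cone over a smooth compact embedded minimal hypersurface $\Lambda\subset S^n$. Denote by $\lambda_0<\lambda_1\leq\dots$ the eigenvalues of $-(\Delta_\Lambda+|A_\Lambda|^2)$ and by $\varphi_j$ the eigenfunctions, with $\varphi_0>0$. If $C$ minimizes area, then it is stable, and its \emph{indicial roots}
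\[
\nu_j^\pm:=\frac{2-n}{2}\pm\sqrt{\Big(\frac{n-2}2\Big)^2+\lambda_j}
\]
are real.

\begin{theorem}\label{main2}
Let $C\subset\R^{n+1}$ be a minimizing cone as above, with $\nu_0^+<0$. Then \eqref{ac} has infinitely many bounded solutions whose zero sets are asymptotic to $C$.
\end{theorem}

As in \cite{PW}, the cone need not be strictly stable or strictly minimizing, and we perturb a transition layer placed on a large dilate of the Hardt--Simon hypersurface. The simplification is in the linear theory. If $L$ is the linearized operator and $\mu>0$ is a small constant, then $L-\mu$ satisfies the maximum principle in all of $\R^{n+1}$. The error made by inverting $L-\mu$ instead of $L$ is nearly proportional to $g'$ on each normal line, so most of it is removed by moving the layer. This replaces the orthogonal projections, the linear theory on a product space, the gluing system and the contraction estimates of \cite{PW}.

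Theorem~\ref{main1} uses only standard elliptic theory. Theorem~\ref{main2} uses in addition the Schauder--Tychonoff theorem and the theorem of Hardt and Simon recalled in Section~\ref{s:jac}.

\section{Plan of the paper}

Section~\ref{s:geo} contains the geometric preliminaries, and Section~\ref{s:app} the approximate solution used in both proofs. The linearized Allen--Cahn operator is studied in Section~\ref{s:lin} and the Jacobi operator in Section~\ref{s:jac}. Theorem~\ref{main2} is proved in Section~\ref{s:fix} and Theorem~\ref{main1} in Section~\ref{s:bar}. This last section does not use Sections~\ref{s:lin}--\ref{s:fix} and can be read directly after Section~\ref{s:app}.

\section{Hypersurfaces asymptotic to a cone and Fermi coordinates}\label{s:geo}

Let $C$ be a minimal cone with smooth link $\Lambda$. In both theorems $n\geq3$, so $\Lambda$ is connected and $C$ has two sides. We denote by $d_C$ the signed distance to $C$. The zero sets of our solutions will be described by the following lemma.

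\begin{lemma}\label{l:zero}
Let $u$ be a bounded solution of \eqref{ac} with $u=g(d_C)+O(r^{-b})$ at infinity, where $b>0$. Then the zero set of $u$ is asymptotic to $C$.
\end{lemma}

\begin{proof}
The zeros of $u$ satisfy $d_C=O(r^{-b})$. Far from the origin, both $u$ and $g(d_C)$ have bounded second derivatives in $\{|d_C|<2\}$. By interpolation, the gradient of their difference tends to $0$ at infinity in $\{|d_C|\leq1\}$. On each distant normal segment of this set, $u$ therefore changes sign and has positive derivative. The implicit function theorem concludes the proof.
\end{proof}

Let $\Sigma$ be a smooth hypersurface which is the boundary of an open set. We assume that it is \emph{smoothly asymptotic} to $C$: outside a compact set, it is the normal graph over the end of $C$ of a function $\sigma$ with $\nabla^k\sigma=O(r^{-b-k})$ for some $b>0$ and all $k\geq0$. For large $R$ we set
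\[
\Sigma_R:=R\,\Sigma,\qquad \rho:=(R^2+r^2)^{1/2}\geq R .
\]
The constants in $O(\cdot)$, $\lesssim$ and $\approx$ do not depend on $R$, except in statements where $R$ is said to be fixed.

Let $t$ be the signed distance to $\Sigma_R$, oriented like $d_C$, and let $N=\nabla t$ be the unit normal. For fixed $R$,
\begin{equation}\label{e:td}
g(t)=g(d_C)+O(r^{-b})\qquad\text{as }r\to\infty .
\end{equation}
Indeed $t-d_C=O(r^{-b})$ where $|d_C|\leq r/2$, and elsewhere $g(t)$ and $g(d_C)$ are exponentially close to the same constant $\pm1$.

Let $\kappa_1,\dots,\kappa_n$ be the principal curvatures of $\Sigma_R$, that is, the eigenvalues of $-\nabla N$. Then
\[
a_j:=\sum_i\kappa_i^j\qquad\text{satisfies}\qquad |\nabla^ka_j|\lesssim\rho^{-j-k}.
\]
There is $\delta\in(0,1/10)$ such that $x=y+tN(y)$, $y\in\Sigma_R$, defines smooth coordinates $(y,t)$ in the tube $\{|t|<2\delta\rho\}$, with $|t\kappa_i|\leq1/2$ and $\rho(x)\approx\rho(y)$. For $R=1$ this holds because $\Lambda$ is compact and embedded, and the general case follows by scaling. Functions on $\Sigma_R$ are regarded as functions in the tube which do not depend on $t$.

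The parallel hypersurface at height $t$ has the metric $\sum_i(1-t\kappa_i)^2e_i^*\otimes e_i^*$ in a principal frame. If $\Delta_t$ denotes its Laplacian, we have the usual formulas
\begin{equation}\label{e:lap}
\begin{gathered}
\Delta=\partial_t^2-H_t\,\partial_t+\Delta_t,\\
H_t=\sum_i\frac{\kappa_i}{1-t\kappa_i}=a_1+a_2t+a_3t^2+a_4t^3+O(t^4\rho^{-5}),\\
|\Delta_tf-\Delta_0f|\lesssim|t|\,\big(\rho^{-1}|\nabla^2f|+\rho^{-2}|\nabla f|\big)\qquad\text{for }f\in C^2(\Sigma_R).
\end{gathered}
\end{equation}

\section{The approximate solution}\label{s:app}

The profile $g$ satisfies
\[
g''=g^3-g=-\sqrt2\,gg',\qquad 1-3g^2=3\sqrt2\,g'-2 .
\]
Let $L_0:=\partial_t^2+1-3g^2$, so that $L_0g'=0$. Let $\mathcal O$ be the space of odd smooth functions on $\R$ which, with all their derivatives, are $O(e^{-\alpha|t|})$ for every $\alpha<\sqrt2$. For $k\in\mathcal O$, the equation $L_0w=k$ is solved by
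\[
(L_0^{-1}k)(t):=-g'(t)\int_0^t\frac{1}{g'(s)^2}\Big(\int_s^\infty kg'\Big)\,ds .
\]
Since $kg'$ is odd, the inner integral is even in $s$ and is $O(e^{-(\alpha+\sqrt2)|s|})$. Hence $L_0^{-1}k\in\mathcal O$.

We use this to remove the errors of order $\rho^{-2}$ and $\rho^{-4}$, which are odd in $t$. The first correction is the one in \cite{dPKW}, and the parity at fourth order is also used in \cite{LWW1}. Define
\begin{align*}
w&:=L_0^{-1}(tg'),\\
v&:=a_4\,L_0^{-1}(t^3g')+a_2^2\,L_0^{-1}(tw'+3gw^2)-(\Delta_0a_2)\,L_0^{-1}w,\\
V(y,t)&:=g(t)+a_2(y)\,w(t)+v(y,t).
\end{align*}
Fix $\chi_0\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and put
\[
\chi:=\chi_0\Big(\frac t{\delta\rho}\Big),\qquad U:=\chi V+(1-\chi)\sign t,\qquad Z:=\chi\,g'(t).
\]
These are smooth functions on $\R^{n+1}$ which depend continuously on $R$. They satisfy
\begin{equation}\label{e:U}
U=g(t)+O(\rho^{-2}),\qquad 1-3U^2=3\sqrt2\,Z-2+O(\rho^{-2}),\qquad |\nabla U|+|\nabla^2U|\lesssim1 .
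\end{equation}
Every element of $\mathcal O$ is bounded by a multiple of $|g|$. Thus, for large $R$,
\begin{equation}\label{e:pos}
U\geq\tfrac12\,g(t)\qquad\text{where }t\geq0 .
\end{equation}

\begin{lemma}\label{l:err}
Outside the tube $\cS(U)=0$, and in the tube
\[
\cS(U)=-a_1Z+O\big(\rho^{-2}|a_1|+|a_3|+\rho^{-5}\big).
\]
\end{lemma}

\begin{proof}
Outside the tube $U=\pm1$. Where $|t|\geq\delta\rho$, both $\cS(U)$ and $Z$ are $O(e^{-\delta\rho})$. Where $|t|<\delta\rho$ we have $U=V$, and by \eqref{e:lap} the function $\cS(U)$ is the sum of
\begin{align*}
V_{tt}+V-V^3&=a_2tg'+L_0v-3a_2^2gw^2+O(\rho^{-6}),\\
-H_tV_t&=-a_1(g'+a_2w')-a_2tg'-a_3t^2g'-a_4t^3g'-a_2^2tw'+O(\rho^{-5}),\\
\Delta_tV&=(\Delta_0a_2)\,w+O(\rho^{-5}).
\end{align*}
In the remainders, all powers of $t$ are absorbed by exponentially decaying factors. By the definition of $v$, the sum is $-a_1g'-a_1a_2w'-a_3t^2g'+O(\rho^{-5})$.
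\end{proof}

\section{Analysis of the linearized operator}\label{s:lin}

The following Liouville property is well known \cite{PR}. We prove it using the classical Darboux factorization of $L_0$.

\begin{lemma}\label{l:liou}
If $\psi(y,t)$ is a bounded solution of $\Delta_y\psi+L_0\psi=0$ in $\R^n\times\R$, then $\psi(y,t)=\sqrt2\,\psi(y,0)\,g'(t)$.
\end{lemma}

\begin{proof}
We have
\[
(\partial_t-\sqrt2g)(\partial_t+\sqrt2g)=L_0,\qquad(\partial_t+\sqrt2g)(\partial_t-\sqrt2g)=\partial_t^2-1-g^2 .
\]
So $\eta:=\psi_t+\sqrt2g\psi$ solves $\Delta\eta=(1+g^2)\eta$. It is bounded by interior estimates, and hence vanishes by the maximum principle. Since $\eta=g'\,\partial_t(\psi/g')$ and $g'(0)=1/\sqrt2$, the result follows.
\end{proof}

Let $L:=\Delta+1-3U^2$. Linear equations are understood in $W^{2,q}_{\rm loc}$ for all $q<\infty$.

\begin{proposition}\label{p:lin}
Fix $s>0$ and let $\omega:=\rho^{-s}$. There is $\mu\in(0,1)$ such that the following holds for all $R\geq\mu^{-2}$. If $F$ is continuous and $|F|\leq\omega$ in $\R^{n+1}$, then
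\[
L\phi-\mu\phi=F
\]
has a unique solution tending to $0$ at infinity. It satisfies $|\phi|+|\nabla\phi|\lesssim\omega$ and
\begin{equation}\label{e:half}
|\mu\phi-fZ|\leq\tfrac12\,\omega,\qquad\text{where }f:=\sqrt2\,\mu\,\phi|_{\Sigma_R}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof the constants do not depend on $\mu$. We have $LZ=O(R^{-1})$, $|\nabla Z|\lesssim1$ and $|\nabla\omega|+|\Delta\omega|\lesssim R^{-1}\omega$. Since $3\sqrt2<5$, \eqref{e:U} gives
\[
(L-\mu)\big[(5Z+\mu)\,\omega\big]=\big[-5\mu Z+\mu(3\sqrt2\,Z-2)-\mu^2+O(R^{-1})\big]\,\omega\leq-\mu\omega
\]
when $\mu$ is small and $R\geq\mu^{-2}$. So $L-\mu$ has a positive strict supersolution and satisfies the maximum principle in every ball. Solving the Dirichlet problem with zero data in larger and larger balls, we obtain a solution such that $\psi:=\mu\phi$ satisfies
\begin{equation}\label{e:psi}
|\psi|\leq(5Z+\mu)\,\omega,\qquad |L\psi|=\mu\,|\psi+F|\lesssim\mu\omega .
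\end{equation}
Interior estimates give $|\nabla\psi|\lesssim\omega$. Uniqueness holds because $5Z+\mu$ is also a strict supersolution and is bounded away from $0$.

Suppose that \eqref{e:half} fails at points $x_k$, for some $\mu_k\to0$, $R_k\geq\mu_k^{-2}$ and $F_k$. By \eqref{e:psi} we have $|\psi-fZ|\lesssim(Z+\mu)\omega$. Hence $Z(x_k)$ stays away from $0$, and $x_k=y_k+t_kN(y_k)$ with $t_k$ bounded. Move $y_k$ to the origin and $N(y_k)$ to the last coordinate vector. Then $\Sigma_{R_k}$ converges to a hyperplane, and $U\to g(t)$, $Z\to g'(t)$ and $\omega/\omega(y_k)\to1$ locally uniformly. By \eqref{e:psi}, a subsequence of $\psi_k/\omega(y_k)$ converges in $C^1_{\rm loc}$ to a bounded solution $\psi$ of $\Delta_y\psi+L_0\psi=0$. At a limit point $t$ of the $t_k$ we get $|\psi(0,t)-\sqrt2\,\psi(0,0)g'(t)|\geq1/2$, contrary to Lemma~\ref{l:liou}.
\end{proof}

\section{A right inverse for the Jacobi operator}\label{s:jac}

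In this section and the next, $C$ is as in Theorem~\ref{main2}. We use the following result.

\begin{theorem}[Hardt and Simon {\cite[Theorem 2.1 and (1.9)]{HS}}]\label{t:hs}
On each side of $C$ there is a smooth minimal hypersurface $\Gamma$, the boundary of an open set, on which the Jacobi field $\zeta(y):=y\cdot N(y)$ does not vanish. Outside a compact set, $\Gamma$ is the normal graph over the end of $C$ of a function
\[
\sigma=(c_1+c_2\log r)\,r^\nu\varphi_0+O(r^{\nu-\varepsilon}),
\]
where $\nu\in\{\nu_0^-,\nu_0^+\}$, $\varepsilon>0$, $(c_1,c_2)\neq(0,0)$, and $c_2=0$ unless $\nu_0^-=\nu_0^+$.
\end{theorem}

By interior estimates for the minimal surface equation, this expansion can be differentiated, after decreasing $\varepsilon$ if necessary. On the graph $|\zeta|=(1+o(1))\,|\sigma-r\partial_r\sigma|$, and so
\begin{equation}\label{e:zeta}
|\zeta|\gtrsim r^{\nu_0^-}\qquad\text{at infinity on }\Gamma .
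\end{equation}
We fix $b$ such that
\[
0<b<\min\{1/2,-\nu_0^+\}\qquad\text{and}\qquad\beta:=2-n+b\ \text{ is not an indicial root.}
\]
Since $\nu_0^-+\nu_0^+=2-n$, we have $\beta<\nu_0^-$. The previous sections apply with this $b$ and with
\[
\Sigma:=\Gamma,\qquad\omega:=\rho^{-2-3b/2}.
\]
On $\Gamma_R$ we consider the Jacobi operator $J:=\Delta_0+a_2$ and the norms
\[
\|f\|_\gamma^2:=\int_{\Gamma_R}|f|^2\rho^{-2\gamma-n}.
\]
The next statement belongs to the standard weighted theory \cite{CHS,LM}, and $\zeta$ plays the same role as in \cite{PW}. We can afford to lose a little decay, so the $L^2$ version suffices, and we include its proof.

\begin{proposition}\label{p:jac}
There is a linear map $G$ with $JGf=f$ and $\|Gf\|_{-b}\lesssim\|f\|_{-2-b}$ whenever the last norm is finite. If $|f|+|\nabla f|\lesssim\omega$, then $h:=Gf$ satisfies
\begin{equation}\label{e:h}
|h|+\rho\,|\nabla h|+\rho^{3/2}|\nabla^2h|\lesssim\rho^{-b},
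\end{equation}
and $h$ is bounded in $C^{2,1/2}$ on compact sets, uniformly in $f$.
\end{proposition}

\begin{proof}
The first assertion is scale invariant, so we take $R=1$. We claim that
\begin{equation}\label{e:apriori}
\sum_{k=0}^2\|\nabla^k\xi\|_{\beta-k}\lesssim\|J\xi\|_{\beta-2}\qquad\text{for all }\xi\in C_c^\infty(\Gamma).
\end{equation}
Consider first the same inequality on $C\setminus\{0\}$, with $r$ in place of $\rho$. There
\[
r^2J=(r\partial_r)^2+(n-2)\,r\partial_r+\Delta_\Lambda+|A_\Lambda|^2 .
\]
Expand $r^{-\beta}\xi$ in the $\varphi_j$ and take the Fourier transform in $\log r$, with dual variable $\ell$. The operator becomes multiplication by $(\beta+i\ell-\nu_j^+)(\beta+i\ell-\nu_j^-)$. As $\beta$ is not an indicial root, this has modulus $\gtrsim1+\ell^2+|\lambda_j|$, and Plancherel's theorem gives the inequality on the cone.

Since $\Gamma$ is smoothly asymptotic to $C$, \eqref{e:apriori} follows for $\xi$ supported far from the origin. A cutoff and interior estimates then give it for all $\xi$, with an extra term $\|\xi\|_{L^2(K)}$ on the right, where $K$ is compact. If \eqref{e:apriori} were false, Rellich's theorem would therefore yield $\xi\not\equiv0$ with $J\xi=0$ and $\|\xi\|_\beta<\infty$. Interior estimates give $\xi=O(\rho^\beta)$, so $\xi/\zeta\to0$ at infinity by \eqref{e:zeta}. But $\dv(\zeta^2\nabla(\xi/\zeta))=0$, and the maximum principle forces $\xi\equiv0$. This proves the claim.

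By the Cauchy--Schwarz inequality and \eqref{e:apriori},
\[
\Big|\int_\Gamma f\xi\,\Big|\leq\|f\|_{-2-b}\|\xi\|_\beta\lesssim\|f\|_{-2-b}\|J\xi\|_{\beta-2}.
\]
The norm dual to $\|\cdot\|_{\beta-2}$ is $\|\cdot\|_{-b}$. The Riesz theorem, applied in the closure of $J(C_c^\infty)$, gives a function $h=Gf$, linear in $f$, with $\|h\|_{-b}\lesssim\|f\|_{-2-b}$ and $\int hJ\xi=\int f\xi$ for all $\xi$. Thus $Jh=f$.

Now let $R\geq 1$ and $|f|+|\nabla f|\lesssim\omega$. Then $\|f\|_{-2-b}^2\lesssim\int_{\Gamma_R}\rho^{-b-n}\lesssim1$. On a ball of radius $\delta\rho$, the root mean square of $h$ is therefore $O(\rho^{-b})$, while $\sup|f|$ and the H\"older seminorm $[f]_{1/2}$ are $O(\omega)$. The scaled interior gradient and Schauder estimates give
\[
|h|+\rho|\nabla h|\lesssim\rho^{-b}+\rho^2\omega,\qquad\rho^2|\nabla^2h|+\rho^{5/2}[\nabla^2h]_{1/2}\lesssim\rho^{-b}+\rho^{5/2}\omega,
\]
and the remaining assertions follow.
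\end{proof}

\section{The fixed point argument and the proof of Theorem~\ref{main2}}\label{s:fix}

For a function $h$ on $\Gamma_R$, we move the layer by setting
\[
U_h:=\chi\,V(y,t-h(y))+(1-\chi)\sign t .
\]

\begin{lemma}\label{l:shift}
If $|f|+|\nabla f|\lesssim\omega$ and $h=Gf$, then
\[
U_h=U+O(\rho^{-b}),\qquad\cS(U_h)=-fZ+O(\rho^{-2-2b}).
\]
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{e:h}. For the second, the region $|t|\geq\delta\rho$ again contributes only exponentially small terms. In the region $|t|<\delta\rho$ put $\tau:=t-h$. Since $a_1=0$, \eqref{e:lap} and \eqref{e:h} give
\begin{align*}
\partial_t^2U_h+U_h-U_h^3&=a_2\,\tau\,g'(\tau)+O(\rho^{-4}),\\
-H_t\,\partial_tU_h&=-a_2\,(\tau+h)\,g'(\tau)+O(\rho^{-3}),\\
\Delta_tU_h&=-(\Delta_0h)\,g'(\tau)+O\big(\rho^{-3}+|\nabla h|^2+\rho^{-1}|\nabla^2h|\big).
\end{align*}
Because $b<1/2$, the sum is $-(Jh)\,g'(\tau)+O(\rho^{-2-2b})$. Finally $Jh=f$, and replacing $g'(\tau)$ by $g'(t)$ costs $O(\rho^{-b}\omega)$.
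\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Give $C^0(\R^{n+1})$ the topology of locally uniform convergence, and consider the closed convex set
\[
\mathcal K:=\{F\in C^0(\R^{n+1}):\ |F|\leq\omega\}.
\]
For $F\in\mathcal K$, let $\phi$ and $f$ be given by Proposition~\ref{p:lin}, and set
\[
h:=Gf,\qquad\Psi(F):=F-\cS(U_h+\phi).
\]
Since $L\phi=F+\mu\phi$, the function $F$ cancels and we are left with
\begin{equation}\label{e:Psi}
\Psi(F)=-\mu\phi-\cS(U_h)+3(U_h^2-U^2)\,\phi+3U_h\phi^2+\phi^3 .
\end{equation}
By Lemma~\ref{l:shift} and \eqref{e:half},
\[
|\Psi(F)|\leq|\mu\phi-fZ|+O(\rho^{-2-2b})\leq\big(\tfrac12+O(R^{-b/2})\big)\,\omega .
\]
Hence $\Psi$ maps $\mathcal K$ into itself when $R$ is large.

As $F$ ranges over $\mathcal K$, the function $\phi$ is locally bounded in $C^1$ and $h$ is locally bounded in $C^{2,1/2}$. By \eqref{e:Psi}, $\Psi(\mathcal K)$ is locally bounded in $C^{0,1/2}$, and so it is relatively compact. Next, let $F_k\to F$ in $\mathcal K$. Interior estimates and uniqueness give $\phi_k\to\phi$ in $C^1_{\rm loc}$. Thus $f_k\to f$ in $C^1_{\rm loc}$ and, by dominated convergence, in the norm $\|\cdot\|_{-2-b}$. It follows that $h_k\to h$ in $C^2_{\rm loc}$, so $\Psi$ is continuous.

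By the Schauder--Tychonoff theorem, $\Psi$ has a fixed point. The corresponding function $u_R:=U_h+\phi$ is a bounded solution of \eqref{ac}, smooth by elliptic regularity, and
\[
u_R=g(t)+O(\rho^{-b}).
\]
By \eqref{e:td} and Lemma~\ref{l:zero}, its zero set is asymptotic to $C$. This set lies within distance $O(R^{-b})$ of $\Gamma_R$, whose distance to the origin tends to infinity with $R$. So infinitely many of the $u_R$ are distinct.
\end{proof}

\section{The proof of Theorem~\ref{main1}}\label{s:bar}

From now on $n+1=2m\geq8$, $C=C_m$ and $d_C=(|x'|-|x''|)/\sqrt2$.

\subsection{An explicit hypersurface}
We set
\[
p:=|x'|^2-|x''|^2,\qquad P:=p\,r^{3/2},\qquad\Sigma:=\{P=-1\},\qquad N:=\nabla P/|\nabla P| .
\]
This is a variant of the function $p\,r^2$ with which De Philippis and Paolini \cite{DPP} prove that $C_m$ minimizes area. With our exponent, $\Sigma$ approaches the cone at the rate $r^{-5/2}$, and $\nu_0^-<-5/2<\nu_0^+$. The same rate appears in the supersolution of the linearized equation in \cite{LWW2}.

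\begin{lemma}\label{l:sigma}
The hypersurface $\Sigma$ is smoothly asymptotic to $C_m$, with $b=5/2$. On $\Sigma_R$,
\[
a_1\approx R^{7/2}\rho^{-9/2},\qquad|a_3|\lesssim R^{7/2}\rho^{-13/2}.
\]
In particular $a_1>0$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. From $\Delta p=0$, $|\nabla p|^2=4r^2$ and $x\cdot\nabla p=2p$ we get
\begin{gather*}
|\nabla P|^2=4r^5+\tfrac{33}4\,rp^2,\qquad\Delta P=\big(3m+\tfrac{21}4\big)\,p\,r^{-1/2},\\
\nabla P\cdot\nabla|\nabla P|^2=p\,r^{1/2}\big(136\,r^4+\tfrac{627}8\,p^2\big).
\end{gather*}
Hence $\Sigma$ is smooth and
\[
a_1=-\dv N=-\frac{p\,r^{1/2}}{|\nabla P|^3}\Big((12m-47)\,r^4+\tfrac{33}8(6m+1)\,p^2\Big).
\]
The assumption $m\geq4$ is used here, and only here: it says that $12m-47>0$. As $|p|\leq r^2$ everywhere, and $p=-r^{-3/2}$ and $r\geq1$ on $\Sigma$, we obtain $a_1\approx r^{-9/2}$.

A point of $\Sigma$ makes the angle $\frac12\arcsin(r^{-7/2})$ with the cone. So the end of $\Sigma$ is the normal graph of a function with $\nabla^k\sigma=O(r^{-5/2-k})$, and its principal curvatures differ from those of the cone by $O(r^{-9/2})$. Those of the cone are $0$, together with $1/r$ and $-1/r$, each repeated $m-1$ times. As observed in \cite{PW}, their cubes add up to zero. Thus $a_3=O(r^{-2}\cdot r^{-9/2})$.
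\end{proof}

\subsection{The barriers}
Barriers built from $g$ and a distance function are classical, see \cite{ESS,Sav}. Let $U$ be the function associated with $\Sigma_R$ in Section~\ref{s:app}, and define
\[
\theta:=R^2\rho^{-9/2},\qquad\overline u_R:=U+\theta,\qquad\underline u_R(x',x''):=-\overline u_R(x'',x').
\]
In the ball $\{r\leq R/2\}$ we have $t\geq R/2>2\delta\rho$, so that
\begin{equation}\label{e:center}
1<\overline u_R\leq1+R^{-5/2}\qquad\text{for }r\leq R/2 .
\end{equation}
For fixed $R$, \eqref{e:td} and \eqref{e:U} give
\begin{equation}\label{e:inf}
\overline u_R=g(d_C)+O(r^{-2}),\qquad\underline u_R=g(d_C)+O(r^{-2})\qquad\text{as }r\to\infty .
\end{equation}

\begin{lemma}\label{l:bar}
There is $R_0$ such that, for all $R,R'\geq R_0$,
\[
\cS(\overline u_R)\leq-\theta,\qquad\cS(\underline u_R)\geq\theta,\qquad\underline u_{R'}\leq\overline u_R\qquad\text{in }\R^{2m}.
\]
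\end{lemma}

\begin{proof}
Lemmas~\ref{l:err} and~\ref{l:sigma} give $\cS(U)\leq\big(-cR^{3/2}Z+O(R^{-1/2})\big)\theta$ for some $c>0$. Also $\theta\leq R^{-5/2}$ and $|\Delta\theta|\lesssim R^{-2}\theta$. By \eqref{e:U}, for large $R$,
\begin{align*}
\cS(\overline u_R)&=\cS(U)+(1-3U^2)\,\theta+\Delta\theta-3U\theta^2-\theta^3\\
&\leq\big[(3\sqrt2-cR^{3/2})\,Z-2+O(R^{-1/2})\big]\,\theta\leq-\theta .
\end{align*}
The second inequality follows by symmetry.

Exchanging $x'$ with $x''$ and $R$ with $R'$, we see that it suffices to prove the third inequality in $\Omega:=\{d_C\geq0\}$. We use the usual quotient argument for sublinear equations (compare \cite{BO}). Since $\Sigma_R$ lies outside $\Omega$, we have $t\geq d_C$ in $\Omega$, and \eqref{e:pos} gives
\[
\overline u_R>\tfrac12\,g(d_C)\geq\tfrac12\, g(1)\min\{d_C,1\}\qquad\text{in }\Omega .
\]
In particular $\underline u_{R'}<0<\overline u_R$ on $\partial\Omega=C_m$. The difference $\underline u_{R'}-\overline u_R$ tends to $0$ at infinity and has bounded second derivatives, so its gradient tends to $0$ as well. Being negative on $C_m$, it is at most $o(1)\min\{d_C,1\}$ as $r\to\infty$ in $\Omega$. Therefore
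\[
\limsup_{x\in\Omega,\ r\to\infty}\ \underline u_{R'}/\overline u_R\leq1 .
\]
If this quotient exceeded $1$ somewhere in $\Omega$, it would attain a maximum $M>1$ at an interior point. There $\underline u_{R'}-M\overline u_R$ has a local maximum equal to $0$, so that
\[
0\geq\Delta\underline u_{R'}-M\Delta\overline u_R\geq(\underline u_{R'}^3-\underline u_{R'})-M(\overline u_R^3-\overline u_R)=(M^3-M)\,\overline u_R^3>0,
\]
which is absurd.
\end{proof}

\subsection{The existence of a minimizer}
We conclude by minimizing on balls and sliding the barriers, as is done in \cite{LWW1} with the solutions of \cite{PW}. The function
\[
u_*:=\inf_{R\geq R_0}\overline u_R
\]
satisfies $\underline u_R\leq u_*\leq\overline u_R$ for all $R\geq R_0$. It is Lipschitz by \eqref{e:U}, and letting $R\to\infty$ in \eqref{e:center} shows that $|u_*|\leq1$.

For $k\geq R_0$, let $u_k$ minimize $E(\,\cdot\,;B_k)$ with boundary values $u_*$, where $B_k:=\{r<k\}$. By truncation we may assume that $|u_k|\leq1$. Then $u_k$ solves \eqref{ac} in $B_k$ and is continuous up to the boundary. We claim that
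\begin{equation}\label{e:trap}
\underline u_{R_0}\leq u_k\leq\overline u_{R_0}\qquad\text{in }B_k .
\end{equation}
The function $D(R):=\max_{\overline B_k}(u_k-\overline u_R)$ is continuous, and $D(2k)<0$ by \eqref{e:center}. Suppose that $D(R_0)>0$. Then every small $\varepsilon>0$ equals $D(R)$ for some $R\in[R_0,2k]$. Since $u_k\leq\overline u_R$ on $\partial B_k$, the function $\overline u_R+\varepsilon$ touches $u_k$ from above at an interior point. At this point
\[
0=\cS(u_k)\leq\cS(\overline u_R+\varepsilon)\leq-\theta+\varepsilon .
\]
This is impossible for small $\varepsilon$, because $\theta$ has a positive lower bound for $x\in\overline B_k$ and $R\in[R_0,2k]$. This proves the upper bound in \eqref{e:trap}, and the lower bound is proved in the same way.

By interior estimates, a subsequence of $u_k$ converges in $C^2_{\rm loc}$ to an entire solution $u$ with $|u|\leq1$. Passing to the limit in $E(u_k+\psi;B)\geq E(u_k;B)$, we see that $u$ is a global minimizer, and hence stable. By \eqref{e:trap} and \eqref{e:inf},
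\[
u=g(d_C)+O(r^{-2})\qquad\text{as }r\to\infty .
\]
So the zero set of $u$ is asymptotic to $C_m$ by Lemma~\ref{l:zero}. Finally, $|u|<1$ by the strong maximum principle, and thus every level set of $u$ stays within bounded distance of $C_m$. No hyperplane has this property. The proof of Theorem~\ref{main1} is complete. \qed

\begin{remark}
This solution is not one of those in the family constructed in \cite{PW}, whose zero sets follow large dilates of $\Gamma$. Our barriers give $u=O(r^{-5/2})$ on $C_m$, so its zero set approaches the cone faster than $\Gamma$ does. The uniqueness theorem of \cite{LS}, which we have not used, then identifies $u$ with the saddle solution.
\end{remark}

\end{document}
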